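\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem*{imm}{Immanant Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\Ugl}{\mathcal U(\mathfrak{gl}(n))}
\newcommand{\Zgl}{\mathfrak Z(\mathfrak{gl}(n))}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\tc}{\tilde c}
\newcommand{\Sm}{\mathbb S_\mu^{\alpha,\beta}}

\title{Jordan pairs, Jack polynomials, and higher Capelli identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okounkov's matrix Capelli identities are extended from rectangular matrices to symmetric and skew-symmetric matrices, with arbitrary Young tableaux, and to all simple complex Jordan pairs. We also deform the quantum immanants to explicit central elements of $\Ugl$ whose eigenvalues are the shifted Jack polynomials. Two special values of the parameters give a central preimage for every Capelli operator on symmetric and on skew-symmetric matrices.
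\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V$ be one of three spaces of complex matrices: the space $\M(n,m)$ with $m\ge n$, the symmetric $n\times n$ matrices, or the skew-symmetric $n\times n$ matrices. Put $\varepsilon=0,1,-1$ respectively. Let $X=(x_{ij})$ be the matrix of coordinate functions on $V$, and let $D=(\partial_{ij})$ be the matrix of constant vector fields defined by
\[
[\partial_{ij},x_{pq}]=\delta_{ip}\delta_{jq}+\varepsilon\,\delta_{iq}\delta_{jp}.
\]
We write $A'$ for the transpose of $A$. Thus $X'=\varepsilon X$ and $D'=\varepsilon D$ when $\varepsilon=\pm1$. In all three cases the formula
\begin{equation}\label{E}
E=X\cdot D'
\end{equation}
represents the matrix $E=(E_{ij})$ of generators of $\Ugl$ by vector fields on $V$. A Capelli identity expresses a differential operator on $V$, written with all derivatives on the right, through these vector fields.

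\subsection{}
In a tensor product of matrices with non-commuting entries, the entries are multiplied in the order of the factors. All tableaux are standard, and $\Tab(\mu)$ is the set of tableaux of shape $\mu$. If the number $a$ occupies the box $(i,j)$ of $T$, put $c_T(a)=j-i$. For $T,T'\in\Tab(\mu)$ put
\[
\Psi_{TT'}=\sum_{\sigma\in S(|\mu|)}(\sigma v_T,v_{T'})\,\sigma^{-1},
\]
where $\{v_T\}$ is the orthonormal Young basis. The main theorem of Okounkov's paper \cite{Ok2} says that, for $\varepsilon=0$ and $|\mu|=k$,
\begin{equation}\label{Ok}
(E-c_T(1))\otimes\dots\otimes(E-c_T(k))\cdot\Psi_{TT'}
=X^{\otimes k}\cdot(D')^{\otimes k}\cdot\Psi_{TT'}.
\end{equation}
Its trace gives the quantum immanants of \cite{Ok1}.

Other proofs of \eqref{Ok} are due to Nazarov \cite{N} and Molev \cite{Mo1}. Jing, Liu and Zhang \cite{JLZ} found a common generalization of \eqref{Ok} and an older identity of Williamson. Zaitsev \cite{Z} gave a universal form which involves no tableaux. Quantum and super versions are proved in \cite{JLM,Z,LLZ}, and a queer version in \cite{KM}. These results concern generic matrices and their quantum or super analogs.

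Much less is known for $\varepsilon=\pm1$. There are identities for determinants and permanents \cite{T,HU,KS,JLZ}, and explicit preimages for the generators of the algebra of invariant operators \cite{HU,KW}. For Jordan algebras, Kostant and Sahi \cite{KS} treat the operator attached to the norm. We know of no analog of \eqref{Ok}, or of its trace, for a general diagram on these spaces.

In fact \eqref{Ok} cannot hold there as it stands. For $\varepsilon=1$, one entry of $X^{\otimes2}(D')^{\otimes2}$ is $E_{12}^2-x_{11}\partial_{22}$. The operator $x_{11}\partial_{22}$ sends $x_{11}x_{22}-x_{12}^2$ to $2x_{11}^2$, and these polynomials lie in different irreducible $\mathfrak{gl}(n)$-submodules. So this entry does not come from $\Ugl$.

\subsection{}
The remedy is to multiply by $X^{\otimes k}$ and to replace $S(k)$ by $S(2k)$. Identify $\M(n)^{\otimes k}$ with $(\mathbb C^n)^{\otimes2k}$ by
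\[
e_{i_1j_1}\otimes\dots\otimes e_{i_kj_k}\mapsto
e_{i_1}\otimes e_{j_1}\otimes\dots\otimes e_{i_k}\otimes e_{j_k}.
\]
Then $S(2k)$ permutes the row and column indices together. Denote this action by $*$.

There is also a version which does not refer to matrices. Let $\mathfrak l=\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1$ be a graded complex semisimple Lie algebra, so that $(\mathfrak l_1,\mathfrak l_{-1})$ is a Jordan pair. Put $V=\mathfrak l_1$ and identify $V^*$ with $\mathfrak l_{-1}$ by the Killing form $(\,,\,)$. Simple algebras $\mathfrak l$ give the three spaces of matrices, the quadratic spaces, and two exceptional spaces of dimensions $16$ and $27$.

Let $\{z_r\}$ be an orthonormal basis of $\mathfrak l_0$, acting by the adjoint action, and let $\ell_r$ be the vector field $x\mapsto z_rx$ on $V$. Put
\[
\mathbf E=\sum_r\ell_r\otimes z_r,\qquad
\mathbf Y_a=\sum_{b<a}\sum_r z_r^{(b)}z_r^{(a)},\qquad
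Q(x)y=[[x,y],x]\quad(y\in V^*).
\]
Here $\mathbf E$ is an endomorphism of $V$ with vector fields as entries, and the superscripts indicate factors of $V^{\otimes k}$. If $A=\sum A_i\otimes M_i$, where the $A_i$ are differential operators and $M_i\in\operatorname{End}V^{\otimes k}$, we write $A[x^{\otimes k}]=\sum(M_ix^{\otimes k})A_i$, with the polynomials on the left.

\begin{main}
\emph{(a)} Let $\varepsilon=\pm1$. For any two tableaux $T,T'$ of the same shape with $2k$ boxes,
\begin{multline}\label{maina}
\Psi_{T'T}*\Big(X^{\otimes k}\cdot(E'-c_T(1))\otimes(E'-c_T(3))\otimes\dots\otimes(E'-c_T(2k-1))\Big)\\
=\Psi_{T'T}*\Big(X^{\otimes k}\cdot\big(X^{\otimes k}\cdot(D')^{\otimes k}\big)'\Big).
\end{multline}

\emph{(b)} Let $V=\mathfrak l_1$. The operators $\mathbf Y_1,\dots,\mathbf Y_k$ are simultaneously diagonalizable. If a linear map $\Psi$ defined on $V^{\otimes k}$ satisfies $\Psi\mathbf Y_a=c_a\Psi$ for $a=1,\dots,k$, then
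\begin{equation}\label{mainb}
\Psi\Big((\mathbf E-c_1)\otimes\dots\otimes(\mathbf E-c_k)\,[x^{\otimes k}]\Big)
=\Psi\Big(Q(x)^{\otimes k}\,\partial^{\otimes k}\Big).
\end{equation}
\end{main}

The identity \eqref{Ok} and its universal form are recovered from one block of \eqref{maina} for symmetric matrices of size $n+m$; see 4.2. Turnbull's identity \cite{T} is another consequence. For a Jordan algebra the factor $Q(x)^{\otimes k}$ can be divided out; see 4.4.

\subsection{}
Because of the factor $X^{\otimes k}$, elements of the center $\Zgl$ of $\Ugl$ are no longer obtained just by taking a trace. We construct them by a second argument, which works with free parameters.

Fix real numbers $\alpha,\beta>0$. For a box $s=(i,j)$ put
\[
\tc(s)=\alpha(j-1)-\beta(i-1),
\]
and define $\tc_T(a)$ accordingly. Let $\Add\lambda$ and $\Rem\lambda$ be the sets of addable and removable boxes of a diagram $\lambda$. The zeros and poles of
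\[
R_\lambda(u)=\frac{\prod_{t\in\Rem\lambda}(u-\tc(t)-\alpha+\beta)}{\prod_{s\in\Add\lambda}(u-\tc(s))}
\]
strictly interlace. Following Kerov \cite{Ke}, define $\pi_\lambda(s)$ and $q_\lambda(t)$ by
\begin{equation}\label{R}
R_\lambda(u)=\sum_s\frac{\pi_\lambda(s)}{u-\tc(s)},\qquad
\frac1{R_\lambda(u)}=u-\sum_t\frac{\alpha\beta|\lambda|\,q_\lambda(t)}{u-\tc(t)-\alpha+\beta}.
\end{equation}
These numbers are positive, $\sum_s\pi_\lambda(s)=1$, and $\sum_tq_\lambda(t)=1$ for $\lambda\ne\varnothing$ \cite[\S2]{Ke}.

Let $T\in\Tab(\mu)$, where $|\mu|=k\ge1$. Let $t_a$ be the box containing $a$, and let $\lambda^{(a)}=\{t_1,\dots,t_a\}$. With $\sigma_a=(a,a+1)\in S(k)$, put
\begin{gather*}
q(T)=\prod_{a=1}^kq_{\lambda^{(a)}}(t_a),\qquad
\gamma_T(a)=\frac{a\,\alpha\beta}{\tc_T(a+1)-\tc_T(a)-\alpha+\beta},\\
\Phi_T=(1+\gamma_T(1)\sigma_1)(1+\gamma_T(2)\sigma_2)\cdots(1+\gamma_T(k-1)\sigma_{k-1}).
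\end{gather*}
By interlacing, no denominator vanishes. We call
\begin{equation}\label{S}
\Sm=\sum_{T\in\Tab(\mu)}q(T)\,\tr\Big((E-\tc_T(1))\otimes\dots\otimes(E-\tc_T(k))\cdot\Phi_T\Big)\in\Ugl
\end{equation}
the \emph{quantum Jack immanant}. Here $S(k)$ acts in $(\mathbb C^n)^{\otimes k}$, as in \eqref{Ok}.

Equip $\Lambda=\mathbb R[p_1,p_2,\dots]$ with the inner product for which $\|1\|=1$ and $p_r$ is adjoint to $\alpha\beta r\,\partial/\partial p_r$. Put
\[
J_\mu=\beta^{|\mu|}J_\mu^{(\alpha/\beta)}(p_1/\beta,p_2/\beta,\dots),
\]
where $J_\mu^{(\alpha/\beta)}$ is the integral Jack function \cite[VI.10]{M}, written in power sums. For example, $J_{(2)}=p_1^2+\alpha p_2$ and $J_{(1,1)}=p_1^2-\beta p_2$.

If $\beta$ is an integer and $\beta\ell(\nu)\le n$, let $\nu^{\alpha,\beta}$ be the weight of $\mathfrak{gl}(n)$ obtained by repeating each number $\alpha\nu_i$ exactly $\beta$ times and completing with zeros. Our three spaces correspond to
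\begin{equation}\label{three}
(\alpha,\beta)=(1,1),\ (2,1),\ (1,2)\qquad\text{for}\qquad\varepsilon=0,\ 1,\ -1.
\end{equation}
Namely, $\mathbb C[V]$ is the sum of isotypic components $\mathcal P_\nu$, $\beta\ell(\nu)\le n$, of degree $|\nu|$ and highest weight $\nu^{\alpha,\beta}$ \cite{HU}. An operator which is homogeneous of degree $k$ both in $x$ and in $\partial$ is determined by its action on polynomials of degree $k$. The \emph{Capelli operator} $C_\mu$ is the one which acts there as the projection onto $\mathcal P_\mu$.

\begin{imm}
The element $\Sm$ is central, and it has the following properties.

\emph{(a)} Let $\beta$ be an integer and $\beta\ell(\nu)\le n$. On a module with highest weight $\nu^{\alpha,\beta}$, the element $\Sm$ acts by the scalar
\begin{equation}\label{eig}
\big\langle J_\mu\,e^{p_1/(\alpha\beta)},\,J_\nu\big\rangle.
\end{equation}

\emph{(b)} Let $\beta=1$, $\alpha>0$ and $\ell(\mu)\le n$. The eigenvalue of $\mathbb S_\mu^{\alpha,1}$ at the highest weight $\alpha\nu$, as a polynomial in $\nu\in\mathbb C^n$, is a nonzero multiple of the shifted Jack polynomial of index $\mu$. These elements form a basis of $\Zgl$.

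\emph{(c)} In the three cases \eqref{three}, for all $\mu$ with $\beta\ell(\mu)\le n$, the representation \eqref{E} gives
\begin{equation}\label{cap}
\Sm=\no{J_\mu(XD')}=\|J_\mu\|^2\,C_\mu.
\end{equation}
In the middle term, $p_r$ is replaced by $\tr(XD')^r$ and all derivatives are written on the right.
\end{imm}

For $\varepsilon=0$, the element \eqref{cap} is a multiple of Okounkov's quantum immanant. For $\varepsilon=\pm1$, the existence of central preimages of the $C_\mu$ is known \cite{HU}; what is new is the formula, valid for every $\mu$. Unlike the formula of \cite{Ok1}, it is a sum over all tableaux of shape $\mu$. A non-central refinement of \eqref{cap} is given in 5.3.

The idea of cancelling Wick pairings against Jucys--Murphy elements comes from \cite{Ok2}, and we use it in the inductive form of \cite{Mo1,Z}. In the Immanant Theorem the place of these elements is taken by the Lax operator of Nazarov and Sklyanin \cite{NS}, whose eigenvectors were found by Mickler and Moll \cite{MM}.

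\section{Normal ordering}

\subsection{}
Let $V$ be a vector space with coordinates $x_r$, and let $\xi_r$ be the dual coordinates on $V^*$. For a polynomial $f(x,\xi)$, let $\no f$ be the differential operator obtained by writing the $\xi_r$ on the right and replacing them by $\partial/\partial x_r$. We call $f$ its symbol. Colons are applied to tensors entry by entry.

If $g$ is linear in $\xi$ and linear in $x$, the Leibniz rule gives the following case of the Wick formula:
\begin{equation}\label{wick}
\no f\cdot\no g=\no{fg}+\no{d_gf},\qquad
d_g=\sum_r\frac{\partial g}{\partial x_r}\frac{\partial}{\partial\xi_r}.
\end{equation}
The \emph{pairing} $d_g$ is a derivation, and it annihilates functions of $x$.

\subsection{}
Let $V$ be one of the spaces of 1.1. Denote the symbol of $D$ by $\Xi=(\xi_{ij})$. The symbol of $E'$ is
\[
G=\Xi X'.
\]
Write $d_{pq}$ for the pairing with the symbol of $E_{pq}$. From
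$[\partial_{il},E_{pq}]=\delta_{ip}\partial_{ql}+\varepsilon\delta_{lp}\partial_{qi}$ we obtain
\begin{equation}\label{dG}
d_{pq}G_{ij}=\delta_{ip}G_{qj}+\varepsilon\,x_{jp}\,\xi_{qi}.
\end{equation}
The last term is absent for $\varepsilon=0$. It causes the obstruction described in 1.2.

\section{Young basis and Lax eigenvectors}

\subsection{}
Let $Y_i=(1\,i)+\dots+(i-1\ i)$ be the Jucys--Murphy elements, with $Y_1=0$. We need the following standard facts; see \cite[3.2]{Ok2}:
\begin{equation}\label{JM}
Y_i\Psi_{TT'}=c_T(i)\Psi_{TT'},\qquad\Psi_{T'T}Y_i=c_T(i)\Psi_{T'T}.
\end{equation}
Moreover, the unit of the group algebra is a linear combination of the $\Psi_{TT}$.

The rest of this section is used only in section 5.

\subsection{}
The $J_\lambda$ form an orthogonal basis of $\Lambda$, and the coefficient of $p_1^{|\lambda|}$ in $J_\lambda$ is $1$ \cite[VI.10]{M}. By \cite[Lemma 7.2 and Theorem 6.7]{Ke}, the Pieri rule and its dual read
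\begin{equation}\label{pieri}
p_1J_\lambda=\sum_{s\in\Add\lambda}\pi_\lambda(s)J_{\lambda+s},\qquad
\frac{\partial J_\lambda}{\partial p_1}=|\lambda|\sum_{t\in\Rem\lambda}q_\lambda(t)J_{\lambda-t}.
\end{equation}

Let $w$ be a variable of degree $1$. Extend the inner product to $\Lambda[w]$ by $\langle w^rf,w^lg\rangle=\delta_{rl}\langle f,g\rangle$ for $f,g\in\Lambda$. The \emph{Lax operator} is defined by
\begin{equation}\label{L}
L(w^rg)=\sum_{h=1}^rw^{r-h}p_h\,g+(\alpha-\beta)\,r\,w^rg
+\alpha\beta\sum_{h\ge1}h\,w^{r+h}\frac{\partial g}{\partial p_h},\qquad g\in\Lambda.
\end{equation}
It preserves the degree and is self-adjoint. The next statement is the main theorem of \cite{MM}, together with the orthogonality lemma in section 3 of that paper. It rests on \cite[Theorem 2]{NS}. The parameters of \cite{MM} are $\varepsilon_1=\alpha$ and $\varepsilon_2=-\beta$.

\begin{thm}[Nazarov--Sklyanin, Mickler--Moll]
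The space $\Lambda[w]$ has an orthogonal basis $\psi_\lambda^s$, $s\in\Add\lambda$, such that $\psi_\lambda^s$ is homogeneous of degree $|\lambda|$ and
\begin{equation}\label{MM}
L\psi_\lambda^s=\tc(s)\psi_\lambda^s,\qquad
\psi_\lambda^s\big|_{w=0}=J_\lambda,\qquad
J_\lambda=\sum_s\pi_\lambda(s)\psi_\lambda^s.
\end{equation}
\end{thm}

Computing $\langle\psi_\lambda^s,J_\lambda\rangle$ in two ways, we get
\begin{equation}\label{norm}
\pi_\lambda(s)\,\|\psi_\lambda^s\|^2=\|J_\lambda\|^2.
\end{equation}

\subsection{}
Let $\tau\colon\Lambda[w]\to\Lambda$ be the $\Lambda$-linear map with $\tau(1)=n$ and $\tau(w^r)=p_r$ for $r\ge1$. It models the trace. By \eqref{L},
\begin{equation}\label{tau}
\tau f=\big((n+L)f\big)\big|_{w=0}.
\end{equation}
The following branching rule is, in a slightly different form, due to Mickler \cite{Mi}. We include a proof.

\begin{prop}
For $s\in\Add\lambda$ we have
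\begin{equation}\label{up}
\tau(w\psi_\lambda^s)=J_{\lambda+s},
\end{equation}
and, if $\lambda\ne\varnothing$,
\begin{equation}\label{branch}
\psi_\lambda^s=\sum_{t\in\Rem\lambda}q_\lambda(t)
\Big(\tau+\frac{\alpha\beta|\lambda|}{\tc(s)-\tc(t)-\alpha+\beta}\Big)\big(w\psi_{\lambda-t}^t\big).
\end{equation}
\end{prop}

\begin{proof}
For $g\in\Lambda$ put $\nabla g=\alpha\beta\sum_hh\,w^{h-1}\partial g/\partial p_h$. By \eqref{L}, for $f\in\Lambda[w]$,
\begin{equation}\label{block}
L(g+wf)=\tau(wf)+w\big(\nabla g+(L+\alpha-\beta)f\big),\qquad
\langle\nabla g,f\rangle=\langle g,\tau(wf)\rangle.
\end{equation}
Fix $\lambda\ne\varnothing$. Put $v=\nabla J_\lambda$ and $\kappa_t=\alpha\beta|\lambda|q_\lambda(t)$. We first show that
\begin{equation}\label{v}
v=\sum_{t\in\Rem\lambda}\kappa_t\,\psi_{\lambda-t}^t.
\end{equation}

By \eqref{MM} and \eqref{R} we can write
\begin{equation}\label{res}
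(u-L)^{-1}J_\lambda=\sum_s\frac{\pi_\lambda(s)\psi_\lambda^s}{u-\tc(s)}=R_\lambda(u)\,(J_\lambda+wf_u).
\end{equation}
Applying $u-L$ and using \eqref{block}, we find
\[
f_u=(u-L-\alpha+\beta)^{-1}v,\qquad
\tau(wf_u)=\big(u-R_\lambda(u)^{-1}\big)J_\lambda.
\]
Hence
\[
\big\langle v,(u-L-\alpha+\beta)^{-1}v\big\rangle
=\|J_\lambda\|^2\sum_t\frac{\kappa_t}{u-\tc(t)-\alpha+\beta}.
\]
Since $L$ is self-adjoint, it follows that $v=\sum_{t\in\Rem\lambda}v_t$, where $Lv_t=\tc(t)v_t$ and $\|v_t\|^2=\kappa_t\|J_\lambda\|^2$.

Fix $t$ and put $\eta=\lambda-t$. We claim that for $s\in\Add\eta$ and $t'\in\Rem\lambda$, the equality $\tc(s)=\tc(t')$ forces $s=t'=t$. If $t'=t$, this holds because the addable boxes of $\eta$ have distinct values of $\tc$. If $t'\ne t$, then $t'\in\Rem\eta$, and $s$ must lie strictly north-west or strictly south-east of $t'$. In the first case $s\in\eta$. In the second case the right neighbor of $t'$ lies in $\eta$. Both are impossible.

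The claim and \eqref{MM} give $\langle v,J_\eta\rangle=\pi_\eta(t)\langle v_t,\psi_\eta^t\rangle$. On the other hand, $\langle v,J_\eta\rangle=\alpha\beta\langle\partial J_\lambda/\partial p_1,J_\eta\rangle=\langle J_\lambda,p_1J_\eta\rangle$. So \eqref{pieri} gives
\[
\langle v,J_\eta\rangle=\kappa_t\|J_\eta\|^2=\pi_\eta(t)\|J_\lambda\|^2.
\]
Together with \eqref{norm}, these equalities yield
\begin{equation}\label{ip}
\langle v_t,\psi_\eta^t\rangle=\|J_\lambda\|^2=\kappa_t\|\psi_\eta^t\|^2.
\end{equation}
Therefore $\|v_t-\kappa_t\psi_\eta^t\|^2=(\kappa_t-2\kappa_t+\kappa_t)\|J_\lambda\|^2=0$. This proves \eqref{v}.

Now let $\eta$ be any diagram and $s\in\Add\eta$. By \eqref{block}, \eqref{v} and \eqref{ip},
\[
\langle J_\lambda,\tau(w\psi_\eta^s)\rangle=\langle\nabla J_\lambda,\psi_\eta^s\rangle=\delta_{\lambda,\eta+s}\|J_\lambda\|^2
\]
for all $\lambda$, which is \eqref{up}. Finally, the residue of \eqref{res} at $u=\tc(s)$ gives
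\[
\psi_\lambda^s=J_\lambda+\sum_t\frac{\kappa_t\,w\psi_{\lambda-t}^t}{\tc(s)-\tc(t)-\alpha+\beta}.
\]
Since $J_\lambda=\sum_tq_\lambda(t)\,\tau(w\psi_{\lambda-t}^t)$ by \eqref{up}, this is \eqref{branch}.
\end{proof}

\subsection{}
For a tableau $T$ with $k$ boxes, define $F_T=F_k\in\Lambda[w]$ by
\begin{equation}\label{F}
F_1=(L+w)1=w,\qquad
F_{a+1}=\big(L+w-\tc_T(a+1)\big)\big(\tau+\gamma_T(a)\big)F_a.
\end{equation}
Let $\Tab(\mu,t)$ be the set of tableaux of shape $\mu$ whose largest entry is in the box $t$.

\begin{cor}
For $t\in\Rem\mu$,
\begin{equation}\label{sumF}
\sum_{T\in\Tab(\mu,t)}q(T)F_T=q_\mu(t)\,w\psi_{\mu-t}^t,\qquad
\sum_{T\in\Tab(\mu)}q(T)\,\tau F_T=J_\mu.
\end{equation}
\end{cor}

\begin{proof}
The first formula is clear for $|\mu|=1$. For $|\mu|>1$, group the tableaux by the position of $|\mu|-1$. By induction and \eqref{branch}, the sum equals
\[
q_\mu(t)\,(L+w-\tc(t))\,\psi_{\mu-t}^t=q_\mu(t)\,w\psi_{\mu-t}^t.
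\]
The second formula follows from the first and \eqref{up}.
\end{proof}

\section{Proof of the main theorem}

\subsection{}
We begin with part (a). Put
\[
K=XG=X\Xi X',\qquad B_a=\no{K^{\otimes a}\otimes X^{\otimes(k-a)}},\quad a=0,\dots,k.
\]
Then $K'=\varepsilon K$ and $B_0=X^{\otimes k}$, and the right-hand side of \eqref{maina} is $\Psi_{T'T}*B_k$. Let $\mathcal E_a$ be right multiplication by $E'$ in the $a$-th factor:
\[
(\mathcal E_aA)_{\dots i_aj_a\dots}=\sum_lA_{\dots i_al\dots}\,E_{j_al}.
\]
We claim that
\begin{equation}\label{step}
(\mathcal E_a-Y_{2a-1})B_{a-1}=B_a,
\end{equation}
where $Y_{2a-1}$ acts by $*$.

Compute $\mathcal E_aB_{a-1}$ by \eqref{wick}. The term without pairing is $B_a$. The pairing is a derivation which annihilates $X$, so it gives one term for each factor $K$ in a position $b<a$. Write $(i,j)=(i_b,j_b)$ and $(q,p)=(i_a,j_a)$. In the $b$-th term, the factor $K_{ij}x_{qp}$ of the symbol of $B_{a-1}$ is replaced by
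\begin{equation}\label{pair}
\begin{aligned}
\sum_lx_{ql}\,d_{pl}K_{ij}
&=\sum_{l,u}x_{ql}x_{iu}\big(\delta_{up}G_{lj}+\varepsilon x_{jp}\xi_{lu}\big)\\
&=K_{qj}\,x_{ip}+K_{iq}\,x_{jp}.
\end{aligned}
\end{equation}
Here we used \eqref{dG} and $\varepsilon K_{qi}=K_{iq}$. The two summands arise from $K_{ij}x_{qp}$ by exchanging $q$ with $i$ and $q$ with $j$. They are produced by the transpositions $(2b-1,2a-1)$ and $(2b,2a-1)$. The sum over $b<a$ is therefore $Y_{2a-1}*B_{a-1}$, which proves \eqref{step}.

Iterating, we obtain
\begin{equation}\label{univ}
(\mathcal E_k-Y_{2k-1})\cdots(\mathcal E_2-Y_3)(\mathcal E_1-Y_1)\,X^{\otimes k}=\no{K^{\otimes k}}.
\end{equation}
Apply $\Psi_{T'T}$. The element $Y_{2a-1}$ moves only the first $2a-1$ indices, so it commutes with $\mathcal E_b$ for $b>a$. By \eqref{JM} we may thus replace $Y_{2k-1},Y_{2k-3},\dots,Y_1$, in this order, by $c_T(2k-1),c_T(2k-3),\dots,c_T(1)$. The result is \eqref{maina}. \qed

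\subsection{}
Let us check that \eqref{maina} contains \eqref{Ok}. Since $1$ is a combination of the $\Psi_{TT}$, the identities \eqref{maina} together are equivalent to \eqref{univ}. The cases $k-1$ and $k$ of \eqref{univ} give back \eqref{step} for $a=k$.

Take symmetric matrices of size $n+m$, and let $Z=(z_{lh})$ be the upper right $n\times m$ block of $X$. Apply \eqref{step} with $a=k$ to functions of $Z$ alone, and then set the two diagonal blocks of $X$ equal to zero. For $j,l\le n$, the field $E_{jl}$ preserves functions of $Z$ and acts on them as the field \eqref{E} of $\M(n,m)$. Let $N_k$ denote the matrix $X^{\otimes k}(D')^{\otimes k}$ of the space $\M(n,m)$.

Consider the entry with row indices $i_a=n+h_a$ and column indices $j_a\le n$. This entry of $B_k$ becomes
\[
\sum_{l_1,\dots,l_k\le n}z_{l_1h_1}\cdots z_{l_kh_k}\,(N_k)_{j_1\dots j_k,\;l_1\dots l_k}.
\]
The tensor $\mathcal E_kB_{k-1}$ gives the same expression with $N_{k-1}\otimes E$ in place of $N_k$. The tensor $(2b-1,2k-1)*B_{k-1}$ gives it with $(N_{k-1}\otimes1)\cdot(b\,k)$. The tensor $(2b,2k-1)*B_{k-1}$ gives zero, because its entry has the left factor $x_{j_bj_k}$.

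As $Z$ has rank $n$ generically, the factors $z_{lh}$ can be cancelled. Writing $E_a$ for $E$ in the $a$-th factor, we get $N_k=(N_{k-1}\otimes1)(E_k-Y_k)$. Hence
\[
N_k=(E_1-Y_1)(E_2-Y_2)\cdots(E_k-Y_k).
\]
This is the universal identity of \cite{Z} for $\Ugl$. Multiplying it on the right by $\Psi_{TT'}$ and using \eqref{JM}, we obtain \eqref{Ok}.

\begin{rem}
Let $\varepsilon=1$ and antisymmetrize \eqref{step} in the row indices $i_1,\dots,i_k$. The second summand of \eqref{pair} disappears because $K$ is symmetric, so $Y_{2a-1}$ is replaced by $1-a$. After cancelling $X^{\otimes k}$ we get Turnbull's identity for $k\times k$ minors.
\end{rem}

\subsection{}
Now we prove part (b). The element $\Delta=\sum_rz_r^2$ is central in $\mathcal U(\mathfrak l_0)$. Let $\Delta_a$ be its action on the product of the first $a$ factors of $V^{\otimes k}$, and let $\Delta^{(a)}$ be its action on the $a$-th factor. Then
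\[
2\mathbf Y_a=\Delta_a-\Delta_{a-1}-\Delta^{(a)}.
\]
All the operators $\Delta_a$ and $\Delta^{(b)}$ commute. They are diagonalizable, because the Levi subalgebra $\mathfrak l_0$ acts completely reducibly on tensor powers of $V$. This proves the first assertion, and it expresses the possible numbers $c_a$ through Casimir eigenvalues.

By invariance of the form, for $x\in V$ and $y\in V^*$,
\begin{equation}\label{Q}
[x,y]=\sum_r(z_rx,y)\,z_r,\qquad Q(x)y=\sum_r(z_rx,y)\,z_rx.
\end{equation}
Put
\[
K=Q(x)\xi,\qquad B_a=\no{K^{\otimes a}\otimes x^{\otimes(k-a)}},\qquad
\mathcal E_aA=\sum_r\big(z_r^{(a)}A\big)\,\ell_r.
\]
Let $d_r$ be the pairing with the symbol $(z_rx,\xi)$ of $\ell_r$, so that $d_r(z_lx,\xi)=(z_rz_lx,\xi)$. The analog of \eqref{pair} is
\begin{equation}\label{pairJ}
\sum_rd_rK\otimes z_rx=\sum_rz_rK\otimes z_rx.
\end{equation}

To prove it, consider the trilinear form on $V^*$
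\[
\omega(y,u,v)=\big(\big[[x,y],Q(x)u\big],v\big).
\]
By \eqref{Q}, the values of the two sides of \eqref{pairJ} on $u\otimes y$ are $\omega(y,u,\xi)$ and $\omega(y,\xi,u)$. So it suffices to show that $\omega$ is symmetric. This amounts to a basic identity of Jordan pairs \cite{Lo}, and it is checked as follows.

Since $\mathfrak l_{-1}$ is abelian, $[[x,y],v]=[[x,v],y]$. By invariance of the form, $\omega$ is symmetric in $y$ and $v$. Next put $A=\operatorname{ad}x$. On $\mathfrak l_{-1}$ we have $Q(x)=-A^2$ and $A^3=0$. Hence
\[
0=A^3[y,u]=3[A^2y,Au]+3[Ay,A^2u],
\]
that is, $[Ay,Q(x)u]=[Au,Q(x)y]$. So $\omega$ is also symmetric in $y$ and $u$, and \eqref{pairJ} follows.

Now \eqref{wick} and \eqref{pairJ}, applied to each pair of positions $b<a$, give $(\mathcal E_a-\mathbf Y_a)B_{a-1}=B_a$. Therefore
\[
(\mathcal E_k-\mathbf Y_k)\cdots(\mathcal E_1-\mathbf Y_1)\,x^{\otimes k}=Q(x)^{\otimes k}\partial^{\otimes k}.
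\]
The operator $\mathbf Y_a$ commutes with $\mathcal E_b$ for $b>a$. So, after applying $\Psi$, we may replace $\mathbf Y_k,\dots,\mathbf Y_1$ in turn by $c_k,\dots,c_1$. This gives \eqref{mainb}. \qed

\subsection{}
Call $x\in V$ \emph{invertible} if it belongs to an $\mathfrak{sl}(2)$-triple $(x,h,y)$ in which $y\in\mathfrak l_{-1}$ and $h$ acts on $\mathfrak l_j$ by $2j$. When $V$ is a Jordan algebra, for instance the exceptional one, these are its invertible elements in the usual sense.

\begin{cor}
Let $v\in V^{\otimes k}$ satisfy $\mathbf Y_av=c_av$ for all $a$. At every invertible point $x$, the map $Q(x)$ is bijective and
\[
(v,\partial^{\otimes k})=\Big(\big(Q(x)^{-1}\big)^{\otimes k}v,\ (\mathbf E-c_1)\otimes\dots\otimes(\mathbf E-c_k)\,[x^{\otimes k}]\Big).
\]
\end{cor}

\begin{proof}
The automorphism $\theta=e^{\operatorname{ad}x}e^{-\operatorname{ad}y}e^{\operatorname{ad}x}$ sends $h$ to $-h$. So it exchanges $\mathfrak l_{-1}$ and $\mathfrak l_1$, and it preserves $\sum z_r\otimes z_r$. Every nonzero $u\in\mathfrak l_{-1}$ is a lowest vector of weight $-2$ for the triple. Hence $\theta u=\frac12(\operatorname{ad}x)^2u=-\frac12Q(x)u$.

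It follows that $Q(x)$ is bijective and that $Q(x)^{\otimes k}$ intertwines the actions of $\mathbf Y_a$ on $\mathfrak l_{-1}^{\otimes k}$ and $\mathfrak l_1^{\otimes k}$. These two actions are transposes of each other. So we may take $\Psi=\big((Q(x)^{-1})^{\otimes k}v,\,\cdot\,\big)$ in \eqref{mainb} and evaluate the coefficients at the point $x$. It remains to note that $Q(x)$ is symmetric by \eqref{Q}.
\end{proof}

Such vectors $v$ span $V^{\otimes k}$. Thus the constant coefficient operators on a semisimple Jordan algebra are spanned by operators with a factorization of Capelli type.

\section{Quantum Jack immanants and Capelli operators}

\subsection{}
This section proves the Immanant Theorem. Let $M_T$ be the $n\times n$ matrix obtained from
\[
(E-\tc_T(1))\otimes\dots\otimes(E-\tc_T(k))\cdot\Phi_T
\]
by taking the trace over the first $k-1$ factors. Thus $\Sm=\sum_Tq(T)\tr M_T$.

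For any matrices $A$ and $B$ over an algebra, the trace of $(A\otimes B)(1+\gamma\sigma_1)$ over the first factor is $(\tr A)B+\gamma(A'B')'$. Also, $\sigma_a$ commutes with matrices in the factors $a+2,\dots,k$. So the traces can be taken one at a time, and $M_T=M_k$, where
\begin{equation}\label{M}
M_1'=E',\qquad M_{a+1}'=\big(\tr M_a+\gamma_T(a)M_a'\big)\big(E'-\tc_T(a+1)\big).
\end{equation}
The Gelfand invariants $\tr(E')^r$ are central. By induction, $M_a'=\varphi_a(E')$, where the polynomials $\varphi_a\in\Zgl[u]$ are given by
\begin{equation}\label{phi}
\varphi_1=u,\qquad
\varphi_{a+1}=\big(u-\tc_T(a+1)\big)\big(\tr\varphi_a(E')+\gamma_T(a)\varphi_a\big).
\end{equation}
In particular, $\Sm$ is central. The remaining assertions come from two comparisons of these recursions with \eqref{F}.

\subsection{}
We prove (a) and (b). Let $\chi$ be the central character of a module with highest weight $\lambda\in\mathbb C^n$. The Perelomov--Popov formula (see \cite[\S7.1]{Mo2}, and apply the automorphism $E\mapsto-E'$) states that
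\[
1+\sum_{r\ge0}\chi\big(\tr(E')^r\big)u^{-r-1}=\prod_{i=1}^n\frac{u-\lambda_i+i}{u-\lambda_i+i-1}.
\]
For $\lambda=\nu^{\alpha,\beta}$ the product telescopes to
\[
\frac{u+n}{u+\beta\ell(\nu)}\prod_{i=1}^{\ell(\nu)}\frac{u-\alpha\nu_i+\beta i}{u-\alpha\nu_i+\beta(i-1)}=(u+n)R_\nu(u).
\]
By \eqref{R} this means that
\begin{equation}\label{PP}
\chi\big(\tr(E')^r\big)=\sum_{s\in\Add\nu}m(s)\,\tc(s)^r,\qquad m(s)=(n+\tc(s))\,\pi_\nu(s).
\end{equation}

Put $e=e^{p_1/(\alpha\beta)}$. Multiplication by this series is the usual passage from Jack polynomials to shifted ones; compare \cite{OO,La}. To $f\in\Lambda[w]$ we attach the function
\[
\widehat f(s)=\langle fe,\psi_\nu^s\rangle,\qquad s\in\Add\nu.
\]
Only one homogeneous component of $fe$ contributes. For $g\in\Lambda$, the function $\widehat g$ is the constant $\langle ge,J_\nu\rangle$. In particular $\widehat1=1$, because $\|p_1^r\|^2=(\alpha\beta)^rr!$ and $p_1^{|\nu|}$ has coefficient $1$ in $J_\nu$.

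By \eqref{L} we have $L(fe)=((L+w)f)\,e$. Since $L$ is self-adjoint,
\begin{equation}\label{h1}
\widehat{(L+w)f}\,(s)=\tc(s)\,\widehat f(s).
\end{equation}
By \eqref{tau} and \eqref{MM},
\begin{equation}\label{h2}
\widehat{\tau f}=\langle\tau(fe),J_\nu\rangle=\langle fe,(n+L)J_\nu\rangle=\sum_sm(s)\,\widehat f(s).
\end{equation}

Apply $\chi$ to the coefficients in \eqref{phi} and set $u=\tc(s)$. By \eqref{PP}, \eqref{h1} and \eqref{h2}, the functions $\chi(\varphi_a)(\tc(s))$ and $\widehat F_a(s)$ satisfy the same recursion in $a$. Both equal $\tc(s)$ for $a=1$, so they coincide. Hence $\chi(\tr M_T)=\widehat{\tau F_T}$. Summing over $T$ and using \eqref{sumF}, we obtain
\[
\chi(\Sm)=\widehat{J_\mu}=\langle J_\mu e,J_\nu\rangle.
\]
This proves (a). In particular,
\begin{equation}\label{van}
\chi(\Sm)=\delta_{\mu\nu}\|J_\mu\|^2\qquad\text{if }|\nu|\le|\mu|.
\end{equation}

Let $\ell(\mu)\le n$. The shifted Jack polynomial of index $\mu$ is determined up to a factor by three properties \cite{S,KnS,OO}. It has degree at most $|\mu|$; it is symmetric in the variables $\nu_i-i/\alpha$, $i=1,\dots,n$; and it vanishes at all partitions $\nu\ne\mu$ with $|\nu|\le|\mu|$ and $\ell(\nu)\le n$. These polynomials form a basis of the algebra of polynomials symmetric in the $\nu_i-i/\alpha$.

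The Harish-Chandra isomorphism, written in the variable $\nu=\lambda/\alpha$, maps $\Zgl$ onto this algebra. The image of $\mathbb S_\mu^{\alpha,1}$ has degree at most $|\mu|$ by \eqref{S}. By \eqref{van} it has the required zeros and is nonzero at $\mu$. This proves (b). \qed

\subsection{}
It remains to prove (c). The three pairs \eqref{three} satisfy
\begin{equation}\label{par}
\alpha-\beta=\varepsilon,\qquad\alpha\beta=1+\varepsilon^2.
\end{equation}
For $f\in\Lambda[w]$, let $f(G)$ be the matrix of symbols obtained by substituting $w=G$ and $p_r=\tr G^r$. Clearly $(\tau f)(G)$ is the scalar matrix $\tr f(G)$.

The next lemma shows that on such matrices the Wick pairing is exactly the Lax operator. A similar operator describes the addition of an edge to a non-orientable map in the work of Chapuy and Do\l\k ega \cite{CD}.

\begin{lem}
For all $f\in\Lambda[w]$,
\[
\no{f(G)}\cdot E'=\no{\big((L+w)f\big)(G)}\,.
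\]
\end{lem}

\begin{proof}
By \eqref{wick}, we have to show that $\sum_jd_{lj}f(G)_{ij}=(Lf)(G)_{il}$. For $\varepsilon=\pm1$ we have $G'=X\Xi'$ and $\Xi'X=G$. Hence
\begin{equation}\label{tw}
\Xi'(G')^{h-1}X=G^h,\qquad\Xi\,(G')^{h-1}X=\varepsilon G^h.
\end{equation}
For $\varepsilon=0$ the terms in which \eqref{tw} is used are absent.

Let $f=w^rg$ with $g\in\Lambda$. First let $d_{lj}$ act on the middle factor of $G^r=G^{r-h}\cdot G\cdot G^{h-1}$, where $1\le h\le r$. By \eqref{dG} and \eqref{tw}, this gives $g$ times
\begin{align*}
\sum_{j,u,v}(G^{r-h})_{iu}&\big(\delta_{ul}G_{jv}+\varepsilon x_{vl}\xi_{ju}\big)(G^{h-1})_{vj}\\
&=(G^{r-h})_{il}\tr G^h+\varepsilon\big(G^{r-h}\Xi'(G')^{h-1}X\big)_{il}\\
&=(G^{r-h})_{il}\tr G^h+\varepsilon(G^r)_{il}.
\end{align*}
Next let $d_{lj}$ act on $g$ through $p_h=\tr G^h$. This gives $\partial g/\partial p_h$ times
\begin{align*}
h\sum_{j,u,v}(G^r)_{ij}&\big(\delta_{ul}G_{jv}+\varepsilon x_{vl}\xi_{ju}\big)(G^{h-1})_{vu}\\
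&=h(G^{r+h})_{il}+h\varepsilon\big(G^r\Xi(G')^{h-1}X\big)_{il}
=h(1+\varepsilon^2)(G^{r+h})_{il}.
\end{align*}
By \eqref{par}, the sum of all these terms is the right-hand side of \eqref{L}.
\end{proof}

The lemma shows that the map $f\mapsto\no{f(G)}$ turns the recursion \eqref{F} into \eqref{M}. So $M_T'=\no{F_T(G)}$ on $V$. Transposing and using \eqref{sumF}, we get for every $t\in\Rem\mu$ the matrix identity
\begin{equation}\label{matrix}
\sum_{T\in\Tab(\mu,t)}q(T)\,M_T=q_\mu(t)\ \no{\big(w\psi_{\mu-t}^t\big)(XD')}\,.
\end{equation}
This is the non-central refinement announced in 1.4. In contrast with \eqref{maina}, the entries of its left-hand side come from $\Ugl$ itself.

Take the trace of \eqref{matrix} and sum over $t$. By \eqref{up} we obtain $\Sm=\no{J_\mu(XD')}$. This operator is homogeneous of degree $k$ in $x$ and in $\partial$. By \eqref{van}, it acts on $\mathcal P_\nu$ with $|\nu|=k$ by the scalar $\delta_{\mu\nu}\|J_\mu\|^2$. Therefore it equals $\|J_\mu\|^2C_\mu$, and (c) is proved. \qed

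\subsection{}
We end with an example. For $\beta=1$ and $\mu=(2,1)$, formula \eqref{S} reads
\begin{align*}
\mathbb S_{(2,1)}^{\alpha,1}
={}&\frac{\alpha+2}{3(\alpha+1)}\tr\Big(E\otimes(E-\alpha)\otimes(E+1)\cdot(1+\alpha\sigma_1)(1-\sigma_2)\Big)\\
&+\frac{2\alpha+1}{3(\alpha+1)}\tr\Big(E\otimes(E+1)\otimes(E-\alpha)\cdot(1-\sigma_1)(1+\alpha\sigma_2)\Big).
\end{align*}
Here $J_{(2,1)}=p_1^3+(\alpha-1)p_1p_2-\alpha p_3$, and $\|J_{(2,1)}\|^2=\alpha^2(\alpha+2)(2\alpha+1)$. For $\alpha=2$ and $n\ge2$, this element acts on symmetric matrices as
\[
\no{(\tr XD')^3+\tr XD'\cdot\tr(XD')^2-2\tr(XD')^3}\ =80\,C_{(2,1)}.
\]

\begin{thebibliography}{JLM}

\bibitem[CD]{CD} G.~Chapuy and M.~Do\l\k ega, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. 409 (2022).

\bibitem[HU]{HU} R.~Howe and T.~Umeda, \emph{The Capelli identity, the double commutant theorem, and multiplicity-free actions}, Math. Ann. 290 (1991).

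\bibitem[JLM]{JLM} N.~Jing, M.~Liu and A.~Molev, \emph{The $q$-immanants and higher quantum Capelli identities}, arXiv:2408.09855.

\bibitem[JLZ]{JLZ} N.~Jing, Y.~Liu and J.~Zhang, \emph{General Capelli-type identities}, arXiv:2307.14573.

\bibitem[KM]{KM} I.~Kashuba and A.~Molev, \emph{Universal Capelli identities and quantum immanants for the queer Lie superalgebra}, arXiv:2512.21631.

\bibitem[Ke]{Ke} S.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, arXiv:math/9712267.

\bibitem[KW]{KW} K.~Kinoshita and M.~Wakayama, \emph{Explicit Capelli identities for skew symmetric matrices}, Proc. Edinburgh Math. Soc. 45 (2002).

\bibitem[KnS]{KnS} F.~Knop and S.~Sahi, \emph{Difference equations and symmetric polynomials defined by their zeros}, Internat. Math. Res. Notices (1996).

\bibitem[KS]{KS} B.~Kostant and S.~Sahi, \emph{The Capelli identity, tube domains, and the generalized Laplace transform}, Adv. Math. 87 (1991); \emph{Jordan algebras and Capelli identities}, Invent. Math. 112 (1993).

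\bibitem[La]{La} M.~Lassalle, \emph{A positivity conjecture for Jack polynomials}, Math. Res. Lett. 15 (2008).

\bibitem[LLZ]{LLZ} Z.~Li, M.~Liu and J.~Zhang, \emph{Super $q$-immanants and the center of the reflection equation algebra}, arXiv:2611.40758.

\bibitem[Lo]{Lo} O.~Loos, \emph{Jordan pairs}, Lecture Notes in Math. 460, Springer, 1975.

\bibitem[M]{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.

\bibitem[Mi]{Mi} R.~Mickler, \emph{Jack Littlewood--Richardson coefficients and the Nazarov--Sklyanin Lax operator}, preprint, 2023.

\bibitem[MM]{MM} R.~Mickler and A.~Moll, \emph{Spectral theory of the Nazarov--Sklyanin Lax operator}, SIGMA 19 (2023), 063.

\bibitem[Mo1]{Mo1} A.~Molev, \emph{A remark on the higher Capelli identities}, arXiv:q-alg/9603007.

\bibitem[Mo2]{Mo2} A.~Molev, \emph{Yangians and classical Lie algebras}, Amer. Math. Soc., 2007.

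\bibitem[N]{N} M.~Nazarov, \emph{Yangians and Capelli identities}, arXiv:q-alg/9601027.

\bibitem[NS]{NS} M.~Nazarov and E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA 9 (2013), 078.

\bibitem[Ok1]{Ok1} A.~Okounkov, \emph{Quantum immanants and higher Capelli identities}, Transform. Groups 1 (1996).

\bibitem[Ok2]{Ok2} A.~Okounkov, \emph{Young basis, Wick formula, and higher Capelli identities}, Internat. Math. Res. Notices (1996); arXiv:q-alg/9602027.

\bibitem[OO]{OO} A.~Okounkov and G.~Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997).

\bibitem[S]{S} S.~Sahi, \emph{The spectrum of certain invariant differential operators associated to a Hermitian symmetric space}, in: Lie theory and geometry, Birkh\"auser, 1994.

\bibitem[T]{T} H.~W.~Turnbull, \emph{Symmetric determinants and the Cayley and Capelli operators}, Proc. Edinburgh Math. Soc. 8 (1948).

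\bibitem[Z]{Z} M.~Zaitsev, \emph{Universal matrix Capelli identity}, arXiv:2411.13178.

\end{thebibliography}

\end{document}
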